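# The possible sizes of a subspace partition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heden, Lehmann, Năstase and Sissokho determined the minimum size of a partition of $\mathbb F_q^n$ into subspaces whose largest dimension is $t$. Unless $t\ge4$, $n\ge 2t$ and $n\equiv-1\pmod t$, we determine the minimum size under the additional requirement that some member has dimension at most $e$, for every $e$. In the same range we deduce the whole set of possible sizes. It consists of about $\log_2 t$ or fewer isolated values followed by an arithmetic progression. For some parameters with $q\ge3$, an explicit list of $\binom{q-1}{2}$ values is left undecided. We also prove that the type of a minimum partition is unique in most of the cases left open by those authors, and we give a new sharp bound for supertails.

## 1. Introduction

A *partition* of $V=\mathbb F_q^n$ is a set $\Pi$ of nonzero subspaces such that every nonzero vector lies in exactly one of them. Its *size* is $|\Pi|$. Its *type* records the number of members of each dimension. Put $\theta_k=(q^k-1)/(q-1)$.

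Let $2\le t<n$, and let $r$ be the remainder of $n$ modulo $t$. For $n\ge2t$ put
$$L=\frac{q^n-q^{t+r}}{q^t-1},$$
which is a multiple of $q^t$. Let $\mathcal S_q(n,t)$ be the set of sizes of partitions of $V$ with largest dimension $t$, and let $\sigma=\sigma_q(n,t)$ be its least element.

### Previous results

The value of $\sigma$ is given in the table below. The first two rows are classical. The last row is the minimum-size part of the main theorem of [4], which extends [9]. The table also defines a parameter $c$, the smallest dimension in the standard partition of size $\sigma$.

| case | $\sigma$ | $c$ |
|---|---|---|
| $n<2t$ | $q^t+1$ | $n-t$ |
| $n\ge2t,\ r=0$ | $L+1$ | $t$ |
| $n\ge 2t,\ r\ge1$ | $L+q^{\lceil (t+r)/2\rceil}+1$ | $\lfloor (t+r)/2\rfloor$ |

The strongest later results that I know of are the following.

* Năstase and Sissokho [11] determined the *second* element of $\mathcal S_q(n,t)$ when $r=0$, when $t+r$ is even, and when $n<2t$. They also treated partitions with only two dimensions, and found the second minimum over all nontrivial partitions. (I describe this paper from my recollection of its abstract. Nothing below depends on it.)
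* Heden, Lehmann, Năstase and Sissokho [6] proved that a partition of size $\sigma$ has a unique type when $t+r$ is even. For $t+r$ odd they obtained partial results.
* The same authors [5] proved the supertail bound: if $k'<k$ are consecutive dimensions occurring in $\Pi$, then at least $\sigma_q(k,k')$ members have dimension less than $k$. The case of equality is characterized in [10].

### New results

For integers $k,e\ge1$ define
$$F(k,e)=\begin{cases}0&\text{if }k\le e,\\ q^{\lceil k/2\rceil}+F(\lfloor k/2\rfloor,e)&\text{if }k>e,\end{cases}\qquad F(k)=F(k,1).$$
Call $(n,t)$ *critical* if $n\ge2t$, $t\ge4$ and $r=t-1$. Let $\sigma_q(n,t;e)$ be the minimum size of a partition of $V$ that has largest dimension $t$ and contains a member of dimension at most $e$.

**Theorem 1.** *If $(n,t)$ is not critical, then for all $q$ and all $e\ge1$,*
$$\sigma_q(n,t;e)=\sigma+F(c,e).$$
*If $(n,t)$ is critical, so that $c=t-1$, then*
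$$\sigma+F(c-1,e)\le\sigma_q(n,t;e)\le\sigma+F(c,e).$$
*In the critical case, $\sigma+F(c,e)$ is still the exact minimum among those partitions that have at most $L+1$ members of dimension $t$.*

The case $e\ge c$ is the known formula for $\sigma$. To describe all sizes, put
$$\mathcal A=\{\sigma+F(c,e):1\le e\le c\}\ \cup\ \{N\equiv1\ (\mathrm{mod}\ q):\ \sigma+F(c)\le N\le\theta_n-\theta_t+1\}.$$
Let $w=t+r$ if $n\ge2t$, and $w=n-t$ otherwise. If the binary expansion of $w$ begins with $111$, or if $(n,t)\in\{(7,4),(8,5)\}$, put
$$\mathcal E=\{\sigma+F(c)+(i-1)q^2+jq:\ 1\le i<j\le q-1\}.$$
In all other cases put $\mathcal E=\emptyset$. For $q=2$ the set $\mathcal E$ is always empty.

**Theorem 2.** *We always have $\mathcal A\setminus\mathcal E\subseteq\mathcal S_q(n,t)$. If $(n,t)$ is not critical, then*
$$\mathcal A\setminus\mathcal E\subseteq\mathcal S_q(n,t)\subseteq\mathcal A.$$
*If $c\ge2$, the second element of $\mathcal S_q(n,t)$ is $\sigma+q^{\lceil c/2\rceil}$, except possibly when $(n,t)$ is critical and $t$ is even.*

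For example, take $q=2$, $n=29$ and $t=12$, so that $t+r=17$ is odd and $\sigma=2^{17}+2^9+1$. The possible sizes are exactly $\sigma$, $\sigma+16$, $\sigma+20$, and all odd numbers from $\sigma+22$ to $2^{29}-2^{12}+1$.

**Theorem 3.** *Let $n\ge2t$, $1\le r\le t-2$ and $t+r=2d-1$. Let $\Pi$ have largest dimension $t$ and size $\sigma$.*

1. *If $r\ne t-3$, then $\Pi$ consists of $L$ members of dimension $t$, one of dimension $d$, and $q^d$ of dimension $d-1$.*
2. *If $r=t-3$ and $q\ge3$, then $\Pi$ either has that type, or consists of $L-q^{t-2}$ members of dimension $t$ and $q^{t-1}+q^{t-2}+1$ of dimension $t-1$.*

**Theorem 4.** *Let $1\le e<k\le n$. If a partition of $V$ has a member of dimension at most $e$, then it has at least $1+F(k,e)$ members of dimension less than $k$. This is sharp when $n=k$ or $n\ge2k$.*

Theorem 4 uses the smallest dimension of a supertail, whereas [5] uses the largest. For $k=8$, $k'=4$ and $e=1$, it gives $q^4+q^2+q+1$ in place of $q^4+1$.

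The proofs use the hyperplane identities of Lehmann and Heden [8], written probabilistically. They also use the quadratic integrality inequality familiar from partial spreads and divisible codes [3, 7]. The new ingredient is an inequality that is preserved when the dimension threshold is halved (Lemma 8).

## 2. The basic construction

We use the following classical splitting [1, 2]. Let $a\ge b$, and let $B$ be a $b$-dimensional subspace of $\mathbb F_{q^a}$. Then $\mathbb F_{q^a}\oplus B$ is partitioned by $\mathbb F_{q^a}\oplus0$ and the $q^a$ subspaces
$$\{(\alpha z,z):z\in B\},\qquad \alpha\in\mathbb F_{q^a}.$$
To *halve* a $k$-space is to apply this with $a=\lceil k/2\rceil$ and $b=\lfloor k/2\rfloor$. Halving a member of dimension $k$ increases the size of a partition by $q^{\lceil k/2\rceil}$.

Define $\Pi_0$ as follows. If $n<2t$, split $V$ with $a=t$. If $n\ge2t$, split repeatedly with $b=t$, obtaining $L$ members of dimension $t$ and one further member of dimension $t+r$. Halve that last member if $r\ge1$. In every case $\Pi_0$ has size $\sigma$, largest dimension $t$ and smallest dimension $c$.

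Put $c_j=\lfloor c/2^j\rfloor$ and $h=\lfloor\log_2c\rfloor$. For $j<h$, obtain $\Pi_{j+1}$ from $\Pi_j$ by halving one member of dimension $c_j$. Then $\Pi_j$ has largest dimension $t$, smallest dimension $c_j$ and size $\sigma+F(c,c_j)$. Taking the least $j$ with $c_j\le e$ gives a partition of size $\sigma+F(c,e)$. This proves the upper bounds in Theorem 1. For $n\ge 2t$, these partitions have at most $L+1$ members of dimension $t$.

We shall need the estimates
$$F(k)\le q^{k-1},\qquad F(k)<2q^{\lceil k/2\rceil}.\tag{1}$$
They hold for $F(1)=0$, $F(2)=q$ and $F(3)=q^2$. For $k\ge4$, induction gives
$$F(k)\le q^{\lceil k/2\rceil}+q^{\lfloor k/2\rfloor-1}<2q^{\lceil k/2\rceil}\le q^{k-1}.$$

## 3. Tails

Let $f$ be a uniformly random linear functional on $V$, the zero functional included. For a subspace $X$, let $|X|=q^{\dim X}$, and let $I_X$ be the indicator of the event $f|_X=0$. Then $\mathbb E I_X=1/|X|$. If $X\cap X'=0$, then $I_X$ and $I_{X'}$ are independent.

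For a family $T$ of nonzero subspaces with pairwise trivial intersections, put
$$Y_T=\sum_{X\in T}|X|\,I_X,\qquad v(T)=\sum_{X\in T}(|X|-1).$$
For $U\subseteq T$ and $X\in T$, pairwise independence gives
$$\mathbb E Y_T=|T|,\qquad \operatorname{Cov}(Y_T,Y_U)=v(U),\qquad \mathbb E[Y_T\mid I_X=1]=|T|-1+|X|.\tag{2}$$

If $\chi$ is a nontrivial additive character of $\mathbb F_q$, then $|X|I_X=\sum_{z\in X}\chi(f(z))$. Summing over a partition gives
$$Y_\Pi=|\Pi|-1+q^nI_V.\tag{3}$$
In particular, if all members of $\Pi$ have dimension at least $k$, then
$$|\Pi|\equiv1\pmod{q^k}.\tag{4}$$

**Definition.** Let $k\ge1$ and $0\le x<q^k$. A family $T$ as above is a *$(k,x)$-tail* if all its members have dimension less than $k$, and $Y_T\equiv x\pmod{q^k}$ for every $f$. Regarding $k$ and $x$ as part of the data, put
$$\delta(T)=|T|-x,\qquad \eta(T)=v(T)-\delta(T)(q^k-1).$$

Write $T_{<k}$ for the set of members of $T$ of dimension less than $k$. By (3), for $k\le n$ the family $\Pi_{<k}$ is a $(k,x)$-tail with $x=(|\Pi|-1)\bmod q^k$. Similarly, if $T$ is a $(k,x)$-tail and $1\le l\le k$, then $T_{<l}$ is an $(l,\,x\bmod q^l)$-tail.

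For any $(k,x)$-tail, $q$ divides $x$ and $Y_T\ge x$. An empty tail has $x=\delta=\eta=0$. For a nonempty tail, $Y_T$ has positive variance, so $\delta(T)=\mathbb E(Y_T-x)$ is a positive integer.

If $T$ is a $(k,x)$-tail with $k\ge 2$ and $x<q^{k-1}$, then
$$\eta(T_{<k-1})=v(T)-\delta(T)(q^{k-1}-1)=\eta(T)+\delta(T)(q^k-q^{k-1}).\tag{5}$$
This holds because each deleted member contributes $q^{k-1}-1$ to $v$ and $1$ to $\delta$.

**Lemma 5.** *Let $T$ be a $(k,x)$-tail.*

1. *$q^k$ divides $\eta(T)$, and $\eta(T)\ge-\delta(T)(\delta(T)-1)$.*
2. *If $X\in T$ and $|X|>x$, then $\delta(T)\ge q^k-|X|+1$.*
3. *If $U\subseteq T$ is a nonempty $(l,x)$-tail, with the same $x$, then $\delta(T)\ge q^k-v(U)/\delta(U)$.*

*Proof.* Taking $f=0$ gives $v(T)+|T|\equiv x\pmod{q^k}$, so $q^k\mid\eta(T)$. The variable $Z=(Y_T-x)/q^k$ is integer valued. By (2),
$$0\le q^{2k}\,\mathbb E[Z(Z-1)]=\eta(T)+\delta(T)(\delta(T)-1).$$

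For part 2, the event $I_X=1$ forces $Y_T>x$, and hence $Y_T\ge x+q^k$. Now use the conditional expectation in (2).

For part 3, the event $Y_U>x$ likewise forces $Y_T\ge x+q^k$. Therefore
$$0\le\mathbb E[(Y_U-x)(Y_T-x-q^k)]=v(U)+\delta(U)(\delta(T)-q^k).\qquad\square$$

The next lemma says that a tail with small residue and negative $\eta$ must be large.

**Lemma 6.** *Let $k\ge2$, and let $U$ be a $(k,y)$-tail with $y<F(k)$ and $\eta(U)<0$. Then every $(l,y)$-tail $T\supseteq U$ with $l\ge k$ satisfies*
$$\delta(T)\ge q^l-q^k/2+1.$$
*In particular, $\delta(U)\ge q^k/2+1$.*

*Proof.* The tail $U$ is nonempty. Put $C=q^k$, $\delta=\delta(U)$ and $R=\max_{X\in U}|X|$. If $R>y$, the claim follows from Lemma 5(2), since $R\le C/2$.

Suppose that $R\le y$. By (1), $q\le R<q^{k-1}$. Thus $k\ge3$ and $R\le q^{k-2}\le C/4$, so
$$v(U)\le(y+\delta)(R-1)\le y(R-1)+\delta(C/4-1).$$
By Lemma 5(3), it suffices to prove
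$$y(R-1)\le\delta C/4.\tag{6}$$
Lemma 5(1) gives $\eta(U)\le -C$, and hence $\delta(\delta-1)\ge C$. By (1), $y<2q^{\lceil k/2\rceil}$, and so $R\le q^{\lceil k/2\rceil}$.

* If $k=3$, then $y(R-1)<q^2\cdot q=C$ and $\delta\ge4$.
* If $k\ge4$ is even, then $y(R-1)<2C$, and $\delta\ge8$ provided that $C>42$.
* If $k\ge5$ is odd, then $y(R-1)<2qC$, and $\delta>\sqrt C\ge8q$ provided that $q^{k-2}\ge64$.

This proves (6) for all but four pairs $(q,k)$. For those we use $y\le F(k)-q$.

| $(q,k)$ | $y\le$ | $R\le$ | $\delta\ge$ | $y(R-1)\le$ | $\delta C/4\ge$ |
|---|---|---|---|---|---|
| $(2,4)$ | 4 | 4 | 5 | 12 | 20 |
| $(2,5)$ | 8 | 8 | 7 | 56 | 56 |
| $(2,7)$ | 18 | 16 | 12 | 270 | 384 |
| $(3,5)$ | 27 | 27 | 17 | 702 | 1032 |

So (6) holds in every case. $\square$

## 4. Halving the threshold

In this section $s$ and $t$ are any integers with $\lceil s/2\rceil<t\le s$. Put
$$d=\lceil s/2\rceil,\qquad d'=\lfloor s/2\rfloor,\qquad Q=q^d,\qquad C=q^{d'}.$$
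Let $T$ be a nonempty $(t,x)$-tail with $\eta(T)\ge q^s-q^t$. Writing $a=\delta(T)-1\ge0$, this hypothesis reads
$$v(T)\ge QC-1+a(q^t-1).\tag{7}$$

**Lemma 7.** *Every $X\in T$ has $|X|\le x$. Moreover, $x\ge Q$.*

*Proof.* Let $R=\max_{X\in T}|X|$, so that $R\le q^t/2$. From $v(T)\le(x+\delta(T))(R-1)$ we get
$$q^s-q^t+\delta(T)(q^t-R)\le x(R-1).\tag{8}$$
If $R>x$, then Lemma 5(2) gives $\delta(T)>q^t-R\ge R>x$, contradicting (8). So $R\le x$.

Since $\delta(T)\ge1$, inequality (8) gives $q^s-1\le(x+1)(R-1)$. If $x<Q$, then $R\le Q/q\le C$, and the right side is at most $Q(C-1)<q^s-1$. Hence $x\ge Q$. $\square$

**Lemma 8.** *Suppose that $s\ge4$ and $x=Q+y$ with $0\le y<F(d')$. Let $U$ be the $(d',y)$-tail $T_{<d'}$.*

1. *We have $\eta(U)\ge0$.*
2. *Suppose that $s$ is odd, $\eta(U)=0$, $T_{<d}\neq\emptyset$ and $(q,t-d)\ne(2,1)$. Then $a=0$, and $T$ has exactly one member of dimension $d$.*

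*Proof.* By (1), $y<C$, so $x<2Q$. By Lemma 7, all members of $T$ have dimension at most $d$. Let $m$ be the number of members of dimension $d$.

If $s$ is even, then $C=Q$ and $\delta(U)=Q+a+1-m$. By (7),
$$\eta(U)=v(T)-(Q+a+1)(Q-1)\ge a(q^t-Q)\ge0.$$

Now let $s$ be odd, so that $Q=qC$. Let $T'$ be the $(d,y)$-tail $T_{<d}$, and put $p=m-1-a$. Then $\delta(T')=Q-p$. By (5),
$$v(T')=(Q-p)(C-1)+\eta(U).\tag{9}$$
Adding $m(Q-1)$ gives
$$v(T)=QC-1+a(Q-1)+p(Q-C)+\eta(U).\tag{10}$$
Thus (7) becomes
$$p(Q-C)+\eta(U)\ge a(q^t-Q)=a\,q\,\theta_{t-d}\,(Q-C).\tag{11}$$

Assume either that $\eta(U)<0$, or that the hypotheses of part 2 hold. In both situations $T'\ne\emptyset$ and $\eta(U)\le0$. We will show that $p\le0$. Then (11) forces $p=a=\eta(U)=0$, and so $m=1$. This proves both parts.

Suppose, then, that $p\ge1$. Apply Lemma 5(3) with both tails equal to $T'$. By (9), it gives
$$p\le C-1.\tag{12}$$

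*A Cauchy–Schwarz inequality.* Let $B$ be the sum of $I_X$ over the $m$ members of dimension $d$, and let $W=Y_T-x\ge0$. Write $z_+=\max(z,0)$. Since $B$ is an integer between $0$ and $m$,
$$\mathbb E\big[(B-1)_+^2\big]\le\frac{m-1}{m}\,\mathbb E[B(B-1)]=\frac{(m-1)^2}{Q^2}.$$
By (2), $\mathbb EW^2=v(T)+(a+1)^2$, and
$$\mathbb E[(B-1)_+W]\ge\mathbb E[(B-1)W]=\frac{m(Q+a)}Q-(a+1)\ge p+\frac{(m-1)a}{Q}.$$
Put $\lambda=p/(m-1)=p/(p+a)$. The Cauchy–Schwarz inequality gives $(\lambda Q+a)^2\le v(T)+(a+1)^2$. Substituting (10), we obtain
$$\lambda^2Q^2+(2\lambda-1)aQ-a\le QC+p(Q-C)+\eta(U).\tag{13}$$

*Case 1: $q\ge3$.* By (11), $p\ge3a$, so $\lambda\ge3/4$. The left side of (13) is therefore at least $9Q^2/16$. By (12), the right side is less than
$$QC+C(Q-C)=\Big(\frac2q-\frac1{q^2}\Big)Q^2\le\frac59Q^2.$$
Since $5/9<9/16$, this is a contradiction.

In the remaining cases $q=2$ and $Q=2C$. Put $D=-\eta(U)/C$, which is a nonnegative integer by Lemma 5(1). Since $a\ge(1-\lambda)p$, inequalities (11) and (13) give
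$$p-D\ge2(2^{t-d}-1)a,\tag{14}$$
$$(4\lambda^2-2)C+(4\lambda-2)(1-\lambda)p-\frac aC\le p-D.\tag{15}$$
In deriving (15) we used $\lambda\ge2/3$, which follows from (14).

*Case 2: $q=2$ and $t-d\ge2$.* Here $p\ge6a$. Thus $\lambda\ge6/7$ and $a/C<1/6<4\lambda^2-2$. As $C\ge p+1$, the left side of (15) exceeds
$$(4\lambda^2-2)p+(4\lambda-2)(1-\lambda)p=(6\lambda-4)p\ge p.$$
This is a contradiction.

*Case 3: $q=2$ and $t-d=1$.* Part 2 excludes this case, so $\eta(U)<0$. Lemma 6, applied to $U\subseteq U$ and to $U\subseteq T'$, gives
$$\delta(U)\ge C/2+1,\qquad p\le C/2-1.$$
Since $v(U)\le(y+\delta(U))(C/2-1)$, we have $2D\ge\delta(U)-y\ge C/2+1-y$. Both $C/2$ and $y$ are even, so
$$2D\ge C/2+2-y.$$

Next, $3y\le C/2+8$. For $d'=2,\dots,7$, this follows from $y\le F(d')-2$, whose values are $0,2,4,8,10,18$. For $d'\ge8$, the estimate (1) gives $y<C/8$.

It follows that $3D\ge C/2-1\ge p$. By (14), $2a\le p-D\le2p/3$. Hence $\lambda\ge3/4$ and $a/C<1/6<4\lambda^2-2$. As $C\ge2p+2$, the left side of (15) exceeds
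$$2(4\lambda^2-2)p+(4\lambda-2)(1-\lambda)p=(4\lambda^2+6\lambda-6)p\ge\frac34p.$$
The right side of (15) is at most $2p/3$, a contradiction. $\square$

**Proposition 9.** *Let $\lceil s/2\rceil<t\le s$, and let $T$ be a $(t,x)$-tail with $\eta(T)\ge q^s-q^t$. If $T$ has a member of dimension at most $e$, then $x\ge F(s,e)$.*

*Proof.* We use induction on $s$. By Lemma 7, $x=Q+y$ with $y\ge0$. This suffices if $e\ge d'$.

Otherwise $d'\ge2$ and $F(s,e)=Q+F(d',e)$. Suppose that $y<F(d',e)$. Since $F(d',e)\le F(d')$, Lemma 8 shows that the $(d',y)$-tail $T_{<d'}$ has $\eta\ge0$. This tail contains the given member. The induction hypothesis, with $d'$ in place of both $s$ and $t$, gives $y\ge F(d',e)$, a contradiction. $\square$

## 5. Proofs of Theorems 1, 3 and 4

### Proof of Theorem 1

The upper bounds were proved in Section 2. Let $\Pi$ have largest dimension $t$ and a member of dimension at most $e$. Put $y=|\Pi|-\sigma\ge0$, and let $m_t$ be the number of members of dimension $t$. We may assume that $e<c$.

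*The case $n<2t$.* One member has dimension $t$, and the other $q^t+y$ members have dimension at most $c=n-t$. Suppose that $y<F(c,e)$. Then $U=\Pi_{<c}$ is a $(c,y)$-tail, and there are $q^t-\delta(U)$ members of dimension $c$. Counting vectors gives
$$\eta(U)=q^n-q^t-q^t(q^c-1)=0.$$
Proposition 9, with both parameters equal to $c$, gives a contradiction.

*The case $n\ge2t$ and $r\le t-2$.* Put $s=t+r$, so that $\lceil s/2\rceil<t\le s$, and put $x=|\Pi|-1-L$. The desired inequality is $x\ge F(s,e)$. If it fails, then $x<q^t$ by (1).

Whenever $x<q^t$, the family $T=\Pi_{<t}$ is a $(t,x)$-tail. Counting members, and then vectors, gives
$$m_t=L+1-\delta(T),\qquad \eta(T)=q^n-1-(L+1)(q^t-1)=q^s-q^t.\tag{16}$$
Proposition 9 now gives $x\ge F(s,e)$.

*The case $n\ge2t$ and $r=t-1$.* Here $c=t-1\ge2$ and $\sigma-1=L+q^t$. By (1), we may assume that $y<q^{t-2}$. Then
$$T=\Pi_{<t},\qquad U=\Pi_{<t-1},\qquad U'=\Pi_{<t-2}$$
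are tails with the same residue $y$. Write $m_t=L+1+p$. Then
$$\delta(T)=q^t-p,\qquad v(T)=q^{2t-1}-1-(p+1)(q^t-1).$$
Two applications of (5) give
$$\eta(U)=-p(q^t-q^{t-1}),\qquad \eta(U')=(\delta(U)-qp)(q^{t-1}-q^{t-2}).\tag{17}$$

If $m_t\le L+1$, then $\eta(U)\ge0$, and Proposition 9 gives $y\ge F(t-1,e)$.

Now allow any $m_t$. Let $t\ge4$, and suppose that $y<F(t-2,e)$. Then $e<t-2$, so Proposition 9 forces $\eta(U')<0$. Lemma 6, applied to $U'\subseteq T$ and to $U'\subseteq U$, gives
$$p<q^{t-2}/2,\qquad \delta(U)>q^{t-1}-q^{t-2}/2.$$
Thus $\delta(U)>qp$, and (17) gives $\eta(U')>0$. This is a contradiction.

Finally, let $t=3$. Then $e=1$, and we must exclude $y<q$. In that situation $y=0$, and $U'$ is empty, so $\delta(U)=qp$ by (17). Apply Lemma 5(2) to a member of dimension $1$, in both $T$ and $U$. It gives $p\le q-1$ and $\delta(U)\ge q^2-q+1$, a contradiction. $\square$

### Proof of Theorem 3

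Use the notation of Section 4 with $s=t+r=2d-1\ge5$. By (16), $T=\Pi_{<t}$ is a nonempty $(t,Q)$-tail with equality in (7), and $m_t=L-a$.

By Lemma 7, the members of $T$ have dimension at most $d$. By Theorem 1, they have dimension at least $c=d-1$. So Lemma 8 applies with $y=0$, $U=\emptyset$ and $\eta(U)=0$. Note that $t-d=1$ if and only if $r=t-3$.

If $T_{<d}\ne\emptyset$, then Lemma 8(2) gives $a=0$ and $m=1$. This is the first type.

If $T_{<d}=\emptyset$, then $p=Q$ in the notation of that proof. Equality in (11) gives $a=q^{d-1}/\theta_{t-d}$. Since $\theta_{t-d}$ is coprime to $q$, this forces $t-d=1$. Then $a=q^{t-2}$ and $m=Q+a+1$, which is the second type. $\square$

### Proof of Theorem 4

The family $T=\Pi_{<k}$ is a nonempty $(k,x)$-tail for some $x$, and $|T|=x+\delta(T)\ge x+1$. If $x\ge F(k,e)$, we are done. Otherwise Proposition 9 forces $\eta(T)<0$. Then Lemma 6 and (1) give
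$$|T|\ge q^k/2+1\ge F(k,e)+1.$$

If $n=k$ or $n\ge2k$, there is a partition with smallest dimension $k$. Repeated halving inside one of its $k$-dimensional members, as in Section 2, attains the bound. $\square$

## 6. Proof of Theorem 2

### Sizes that do not occur

Let $N\in\mathcal S_q(n,t)$. Counting points gives $N\le\theta_n-\theta_t+1$, and (4) gives $N\equiv1\pmod q$.

Suppose that $(n,t)$ is not critical and $N<\sigma+F(c)$. Choose $j<h$ with $|\Pi_j|\le N<|\Pi_{j+1}|$. Since $|\Pi_{j+1}|=\sigma+F(c,c_j-1)$, Theorem 1 shows that all members of our partition have dimension at least $c_j$. By (4),
$$N\equiv1\equiv|\Pi_j|\pmod{q^{c_j}}.$$
But $0\le N-|\Pi_j|<q^{\lceil c_j/2\rceil}$, so $N=|\Pi_j|$. This proves $\mathcal S_q(n,t)\subseteq\mathcal A$, together with the formula for the second element.

Now let $(n,t)$ be critical with $t$ odd, so that $c\ge4$ is even. Suppose that $\sigma<N<\sigma+q^{c/2}$. By (4), some member has dimension $e<c/2$. Theorem 1 gives
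$$N\ge\sigma+F(c-1,e)\ge\sigma+q^{c/2},$$
a contradiction. So the second element is again $|\Pi_1|$.

### Sizes that occur

The partitions $\Pi_j$ realize all the values $\sigma+F(c,e)$. It remains to realize the progression.

Write $[\alpha,\beta]$ for the set of multiples of $q$ between $\alpha$ and $\beta$. Put $\gamma_k=\theta_k-1$, the increase in size when a $k$-space is split into points. For multiples $\alpha,\beta,\gamma$ of $q$,
$$[\alpha,\beta]+\{0,\gamma\}=[\alpha,\beta+\gamma]\qquad\text{if }0\le\gamma\le\beta-\alpha.\tag{18}$$

For $k\ge2$, let $H(k)$ be the set of increases in size obtained by halving a $k$-space and then refining arbitrarily. Put $G(k)=H(k)\cup\{0\}$, and define
$$F^*(k)=\begin{cases}F(k)&\text{if the binary expansion of $k$ begins with }10,\\F(k)+(q-2)q^2&\text{if it begins with }11.\end{cases}$$
For $k\ge4$ we have $F^*(k)=q^{\lceil k/2\rceil}+F^*(\lfloor k/2\rfloor)$. Moreover,
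$$F^*(k)\le q^k\quad(k\ge2),\qquad 2F^*(k)\le\gamma_k\quad(k\ge4).\tag{19}$$
For $k=2,3,4,5$, this follows from the values $q$, $q^3-q^2$, $q^2+q$, $q^3+q$. For $k\ge6$, induction gives $2F^*(k)\le4q^{\lceil k/2\rceil}\le q^{k-1}$.

**Lemma 10.**

1. *For $k\ge2$ and $K\ge q$, the $K$-fold sumset of $G(k)$ contains $[F^*(k),K\gamma_k]$.*
2. *For $k\ge4$, the set $H(k)$ contains $[F^*(k),\gamma_k]$.*

*Proof.* We have $G(2)=\{0,q\}$ and $G(3)=\{0,q^2,q^2+q\}$. Part 1 is clear for $k=2$. For $k=3$, the sumset is the union of the sets $[iq^2,iq^2+iq]$ for $0\le i\le K$. These leave no gaps from $i=q-1$ onwards.

Let $k\ge4$, $d=\lceil k/2\rceil$ and $d'=\lfloor k/2\rfloor$. Halve a $k$-space, and apply part 1 inductively to the $q^d$ members of dimension $d'$. This gives all increases in
$$q^d+[F^*(d'),\,q^d\gamma_{d'}].$$
This interval has length at least $q^{d+1}-q^{d'}\ge q^d>\gamma_d$. We may also split the remaining $d$-space into points, so (18) proves part 2.

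Part 1 follows from part 2, because by (19) consecutive intervals $[iF^*(k),i\gamma_k]$ with $i\ge1$ overlap. $\square$

If $c=1$, then either $n=t+1$ and $\sigma=\theta_n-\theta_t+1$, or $t=2$. When $t=2$, split the $2$-dimensional members of $\Pi_0$ into points one at a time, keeping one. So assume from now on that $c\ge2$.

We first show that every $N\equiv1\pmod q$ with $\sigma+F^*(c)\le N\le\theta_n-\theta_t+1$ occurs.

* If $n<2t$ or $r=0$, keep one $t$-dimensional member of $\Pi_0$. All other members have dimension $c$, and Lemma 10(1) applies.
* Otherwise put $s=t+r\ge4$. Lemma 10(2) gives the sizes $L+1+[F^*(s),\gamma_s]$, which start at $\sigma+F^*(c)$. This interval has length at least $\gamma_s/2\ge\gamma_t$. By (18), splitting up to $L-1$ of the $L$ original $t$-spaces into points gives the remaining sizes.

If the binary expansion of $c$ begins with $10$, the proof is complete. Otherwise $c_{h-1}=3$, and the sizes still to be considered are
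$$|\Pi_{h-1}|+iq^2+jq,\qquad 1\le i\le q-2,\quad 0\le j\le q-1,\tag{20}$$
where $|\Pi_{h-1}|=\sigma+F(c)-q^2$. Apart from one retained $t$-space, $\Pi_{h-1}$ has at least $q^3$ members of dimension $3$. Splitting $i$ of them realizes (20) whenever $j\le i$. This finishes the proof if $w$ begins with $111$ or $(n,t)\in\{(7,4),(8,5)\}$.

For the other parameters we use the classical regulus exchange (see [8, Section 5]). Halving a $6$-space gives the spread of $\mathbb F_{q^3}^2$ by its $1$-dimensional $\mathbb F_{q^3}$-subspaces. The $q+1$ members $\mathbb F_{q^3}z$ with $0\ne z\in\mathbb F_q^2$ cover the same vectors as the $q^2+q+1$ two-dimensional subspaces $\beta\,\mathbb F_q^2$, where $\beta\in\mathbb F_{q^3}^*/\mathbb F_q^*$. By applying an element of $\mathrm{GL}_2(q^3)$, we can make these $q+1$ members avoid any prescribed member of the spread.

Exchanging the first family for the second increases the size by $q^2$. Splitting some of the new members into points then gives every further increase in $[0,q\theta_3]$. So all sizes (20) occur, provided that $\Pi_{h-1}$ contains at least $q^3$ members of such a spread.

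If $w$ begins with $110$, or if $t=3$ and $r=0$, then the construction of $\Pi_{h-1}$ ends by halving a $6$-space, so this condition holds.

The only remaining case is $n=t+3$ with $t\ge6$, where $h=1$. Choose an injective $\mathbb F_q$-linear map $\iota:\mathbb F_{q^3}\to\mathbb F_{q^{t-3}}$. In place of $\Pi_0$, use the partition of $\mathbb F_{q^3}\oplus\mathbb F_{q^{t-3}}\oplus\mathbb F_{q^3}$ formed by the sum of the first two summands and the $q^t$ subspaces
$$\{(\alpha z,\ \beta\,\iota(z),\ z):z\in\mathbb F_{q^3}\},\qquad \alpha\in\mathbb F_{q^3},\ \beta\in\mathbb F_{q^{t-3}}.$$
Those with $\beta=0$ are $q^3$ members of the required spread. This completes the proof of Theorem 2. $\square$

## 7. What remains open

For critical pairs, Theorem 1 gives only two bounds. Any partition smaller than the upper bound must contain a partial $t$-spread with more than $L+1$ members, that is, one larger than Beutelspacher's construction [1]. I know of no such partial spread with $t\ge4$.

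I have also not decided whether the sizes in $\mathcal E$ occur, or whether the second type in Theorem 3 exists. Theorem 3 does not cover $r=t-1$, or $r=t-3$ with $q=2$.

## References

1. A. Beutelspacher, Partial spreads in finite projective spaces and partial designs, *Math. Z.* 145 (1975), 211–229.
2. T. Bu, Partitions of a vector space, *Discrete Math.* 31 (1980).
3. D. A. Drake and J. W. Freeman, Partial $t$-spreads and group constructible $(s,r,\mu)$-nets, *J. Geom.* 13 (1979).
4. O. Heden, J. Lehmann, E. Năstase and P. Sissokho, Extremal sizes of subspace partitions, *Des. Codes Cryptogr.* 64 (2012); arXiv:1104.2706.
5. O. Heden, J. Lehmann, E. Năstase and P. Sissokho, The supertail of a subspace partition, *Des. Codes Cryptogr.* 69 (2013).
6. O. Heden, J. Lehmann, E. Năstase and P. Sissokho, On the type(s) of minimum size subspace partitions, *Discrete Math.* 332 (2014).
7. T. Honold, M. Kiermaier and S. Kurz, Partial spreads and vector space partitions, arXiv:1611.06328.
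8. J. Lehmann and O. Heden, Some necessary conditions for vector space partitions, arXiv:1101.3745.
9. E. Năstase and P. Sissokho, The minimum size of a finite subspace partition, *Linear Algebra Appl.* 435 (2011).
10. E. Năstase and P. Sissokho, The complete characterization of the minimum size supertail in a subspace partition, *Linear Algebra Appl.* 559 (2018).
11. E. Năstase and P. Sissokho, The second minimum size of a finite subspace partition, *Des. Codes Cryptogr.* (2025).
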